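\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newenvironment{proof}{\par\smallskip\noindent{\bf Proof.} }{\hfill{\bf Q.E.D.}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\hx}{\hat{x}}
\newcommand{\xo}{x^{\rm out}}
\newcommand{\dist}{{\rm dist}}

\title{\bf Exact Block Coordinate Minimization\\ Cannot Be Accelerated as a Black Box}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the oracle complexity of smooth convex optimization by exact block minimization. For every number $K\ge2$ of blocks, any randomized method that combines block minimizers and function values in any way needs $\Omega(K\kappa\log(1/\varepsilon))$ block minimizations on strongly convex problems with condition number $\kappa$. On convex problems it cannot improve the rate $O(1/r)$, where $r$ counts sweeps. Plain randomized block coordinate minimization (BCM) attains both bounds up to absolute constants. Hence no over-relaxation, momentum or Anderson-type scheme accelerates BCM in the worst case, although acceleration is possible on every quadratic. The same holds for majorization-minimization. Up to logarithmic factors, the obstruction persists when all block subproblems have condition number $O(\log^3\kappa)$. Finally, we allow block gradients and proximal steps. Acceleration then becomes possible, but we prove that it cannot be combined with the automatic block preconditioning of BCM, and we find the optimal rate in this model as well.
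\end{abstract}

\section{Introduction}

We study the problem
\begin{equation}\label{eq:problem}
\mbox{minimize}\quad g(x_1,\dots,x_K),\qquad x_k\in\R^d,\quad k=1,\dots,K,
\end{equation}
where $K\ge2$ and $g$ is convex with an $M$-Lipschitz gradient. A step of the block coordinate minimization (BCM) method picks an index $k$ and replaces $x_k$ by
\begin{equation}\label{eq:bcm}
\hx_k(x)\in\arg\min_{v\in\R^d}\ g(v,x_{-k}).
\end{equation}
For $K=2$ this is alternating minimization. The method needs no stepsize, and it is unaffected by a linear change of variables inside a block.

Upper bounds for BCM are well developed. Beck \cite{Beck} proved an $O(1/r)$ rate for two blocks. Hong, Wang, Razaviyayn and Luo \cite{HWRL} proved it for any $K$, within the block successive upper-bound minimization (BSUM) framework. The influence of the block order is studied in \cite{BT,SH,SY,LS}. With uniformly random blocks, Nesterov's analysis \cite{Nes12} gives $O(K\kappa\log(1/\varepsilon))$ steps on strongly convex problems with condition number $\kappa$. These are the rates of gradient descent, whereas optimal gradient methods achieve $O(1/r^2)$ and $\sqrt\kappa$ \cite{Nes04}.

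Hong et al.\ obtained an $O(1/r^2)$ method for two blocks and asked whether acceleration is possible for any $K$ \cite[Section 5.2]{HWRL}. Work on acceleration falls into two groups. Methods in the first group take gradient steps in a fixed, known norm. They include the two-block method of \cite{HWRL}, the accelerated coordinate methods \cite{Nes12,LeeS,FR}, and the accelerated alternating minimization methods of Diakonikolas and Orecchia \cite{DO} and Guminov et al.\ \cite{GDTG}. They reach $O(1/r^2)$, but their guarantees depend on the chosen norm, so they lose the invariance of BCM. Methods in the second group keep the step \eqref{eq:bcm}, or a majorization-minimization step, and extrapolate its outputs. They include over-relaxation \cite{Young}, Anderson acceleration \cite{Anderson,BM}, SQUAREM \cite{VR} and momentum for alternating least squares \cite{MYD}. They are widely used. To our knowledge, accelerated global rates for this group are known only for quadratics and for special couplings such as that of \cite{CP}, and no lower bound excluded such rates in general.

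In this paper we show that BCM itself cannot be accelerated, for any $K\ge2$. First, plain randomized BCM is optimal, up to absolute constants, among all randomized methods that use block minimizers and function values (Theorem \ref{thm:main}). In particular, the $O(1/r)$ rate of \cite{HWRL} cannot be improved by any method of the second group. Second, the lower bound survives, up to logarithms, when the block subproblems are nearly well conditioned (Theorem \ref{thm:bsc}). Third, if gradients and proximal steps are allowed, the optimal rate is the better of two known rates: the unaccelerated rate in the best block norm, and the accelerated rate in the Euclidean norm (Theorem \ref{thm:grad}). So no method of the first group can be accelerated and invariant at once. Table \ref{tab} lists the results.

\begin{table}[h]
\caption{Summary of the results. The accuracy $\varepsilon$ is relative in the rows with $\log(1/\varepsilon)$, absolute in the convex rows, and a fixed fraction of the initial gap in the third row. See Section 2 for $R$, $R_B$ and $\kappa_B$.}\label{tab}
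\begin{center}\small
\begin{tabular}{|l|l|l|}
\hline
{\bf Block oracle}&{\bf Problem}&{\bf Number of block queries}\\ \hline\hline
minimizer&strongly convex&$\Theta(K\kappa\log(1/\varepsilon))$\\ \hline
minimizer&convex&$\Theta(KMR^2/\varepsilon)$\\ \hline
minimizer&block condition number $O(\log^3\kappa)$&$\Omega(K\kappa/\log^3\kappa)$, \ $O(K\kappa)$\\ \hline\hline
minimizer, gradient, prox&quadratic growth, unknown $B$&$\Theta(K\kappa_B\log(1/\varepsilon))$\\ \hline
minimizer, gradient, prox&convex, unknown $B$&$\Theta(K\min\{R_B^2/\varepsilon,\,R\sqrt{M/\varepsilon}\})$\\ \hline
\end{tabular}
\end{center}
\end{table}

Two earlier results are closest in spirit. Dragomir, Taylor, d'Aspremont and Bolte \cite{DTAB} rule out acceleration of Bregman gradient methods under relative smoothness, using nearly nonsmooth instances. Knyazev and Lashuk \cite{KL} show that conjugate gradients can be as slow as steepest descent if an adversary changes the preconditioner at every step. Here all answers come from one smooth convex function, on which Nesterov's method runs at its usual speed. We use several standard tools: hard functions that reveal one coordinate per query \cite{NY,Nes04}, smoothed maxima \cite{GN}, and random rotations and direct sums \cite{WS}. The new ingredient is a function whose block minimizers reveal one coordinate at a time although its gradients involve all the remaining coordinates.

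{\bf Notation.} We write $x[j]$ for a coordinate of $x$, $x[A]$ for a subvector, $e_j$ for a coordinate vector, and $u_+=\max\{u,0\}$. The norm $\|\cdot\|$ is Euclidean and $\|x\|_B^2=x^TBx$. The solution set is $X^*$ and $\Delta(x):=g(x)-\min g$. For a closed proper convex function $\Phi$, the Moreau envelope
\[
\Phi_\lambda(z):=\min_{z'}\ \Phi(z')+\tfrac\lambda2\|z-z'\|^2
\]
is convex, has a $\lambda$-Lipschitz gradient, and has the same minimizers and minimum as $\Phi$. It is $\frac{\lambda}{1+\lambda}$-strongly convex if $\Phi$ is $1$-strongly convex. If $\Phi$ is $\Gamma$-Lipschitz, then $\Phi-\Gamma^2/(2\lambda)\le\Phi_\lambda\le\Phi$.

\section{The Oracle Model and Preliminaries}

\subsection{Methods Based on Block Minimization}

If \eqref{eq:bcm} has several solutions, we take the one of least norm. In Sections 3 and 4 the solution is always unique. Progress is measured from the origin.

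\begin{center}
\fbox{\begin{minipage}{5.6in}
\smallskip
\centerline{\bf An $(N,Q)$-Method}
\smallskip
In any order, adaptively and possibly at random, make
\begin{itemize}
\item at most $N$ {\it block queries}: choose any $k$ and $x$, and receive $\hx_k(x)$;
\item at most $Q$ {\it scalar queries}: choose any $x$, and receive $g(x)$ together with $g(\hx_k(x),x_{-k})$ and $\|\hx_k(x)-x_k\|$ for all $k$.
\end{itemize}
Then output any point $\xo$.
\smallskip
\end{minipage}}
\end{center}

The method may know the constants of the problem class, and its computation and memory are unrestricted. Queries need not lie in the span of earlier answers. The number $Q$ affects only the dimension of our hard instances. Thus line searches, subspace searches and restart tests based on function values are free. So is block selection by the Gauss--Southwell or maximum block improvement rule. Some dependence of $d$ on $Q$ is unavoidable, since $d+1$ values approximate a block gradient.

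\subsection{Main Assumptions and Known Upper Bounds}

\noindent{\bf Assumption A.} The function $g$ is convex and $\nabla g$ is $M$-Lipschitz. Problem \eqref{eq:problem} and all subproblems \eqref{eq:bcm} have solutions. Moreover, $\dist(x,X^*)\le R$ whenever $g(x)\le g(0)$.

\smallskip\noindent{\bf Assumption B.} The function $g$ is $\mu$-strongly convex, and $\kappa:=M/\mu$.

\smallskip
Under Assumption B one may take $R^2=2\Delta(0)/\mu$. A positive definite matrix $B={\rm diag}(B_1,\dots,B_K)$ is an {\it admissible block metric} if
\[
g(x_k+h,x_{-k})\le g(x)+\langle\nabla_kg(x),h\rangle+\tfrac12\|h\|_{B_k}^2\qquad\forall\,x,\ h,\ k .
\]
Let $R_B:=\sup\{\dist_B(x,X^*):g(x)\le g(0)\}$. We say that $g$ has {\it growth constant} $\kappa_B$ in $B$ if $\dist_B(x,X^*)^2\le2\kappa_B\Delta(x)$ for all $x$. The metric $B=MI$ is admissible and has $R_B^2\le MR^2$, but other metrics can be far better. The argument of \cite{Nes12} shows that BCM benefits from all of them without knowing any.

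\begin{proposition}\label{prop:upper}
Let $x^N$ be the result of $N$ BCM steps from the origin, with independent uniformly random blocks, and let $B$ be admissible. Then $\E\Delta(x^N)\le2KR_B^2/N$. If $g$ has growth constant $\kappa_B$, then $\E\Delta(x^N)\le(1-\frac1{4K\kappa_B})^N\Delta(0)$. Under Assumption B, $\E\Delta(x^N)\le(1-\frac1{K\kappa})^N\Delta(0)$.
\end{proposition}
\begin{proof}
A step from $x$ never increases $g$, and it lowers $g$ by at least $\|\nabla g(x)\|_{B^{-1}}^2/(2K)$ in expectation. Convexity gives $\Delta(x)\le\|\nabla g(x)\|_{B^{-1}}\dist_B(x,X^*)$. This yields the second claim. By Jensen's inequality it also shows that $1/\E\Delta$ grows by at least $1/(2KR_B^2)$ per step, which is the first claim. For the last, take $B=MI$ and use $\|\nabla g(x)\|^2\ge2\mu\Delta(x)$.
\end{proof}

\subsection{Reduction to Two Blocks}

Each hard instance is built from a function $G$ on $\R^d\times\R^d$ with $n$ special coordinates. It comes with a number $\delta\in(0,1]$ and sets $\emptyset=A_0\subset A_1\subset\dots\subset A_T=\{1,\dots,n\}$, none of which depends on $d$. For $u\in\R^d$, let $u^\perp$ consist of the coordinates $n+1,\dots,d$. We say that $u$ is {\it at level $t$} if $t\ge T$ or
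\begin{equation}\label{eq:level}
\|u[A_T\setminus A_t]\|\le\delta\|u^\perp\| .
\end{equation}
Let $m=\lfloor K/2\rfloor\ge K/3$. For independent uniformly random orthogonal matrices $O_1,\dots,O_m$, put
\begin{equation}\label{eq:sum}
g(x)=\sum_{i=1}^mG(O_i^Tx_{2i-1},\,O_i^Tx_{2i}),
\end{equation}
and add $\frac12\|x_K\|^2$ if $K$ is odd. This extra term affects none of our constants.

\begin{lemma}\label{lem:hide}{\rm\bf(Hidden Coordinates)}
Let $O$ be a uniformly random $d\times d$ orthogonal matrix. A player makes at most $J$ adaptive moves. Each move either {\it submits} a vector $v$ and reveals $O^Tv$, or {\it opens} an index $j\le n$ and reveals $Oe_j$. Suppose $d\ge J+2nJ/(p\delta^2)$. Then with probability at least $1-p$, every submitted $v$ satisfies
\[
\|(O^Tv)[A_T\setminus A]\|\le\delta\|(O^Tv)^\perp\|,
\]
where $A$ is the set of indices opened before $v$ was submitted.
\end{lemma}
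\begin{proof}
Let $S$ be the span of the vectors submitted and the columns opened so far. Given the history, $O^T$ is known on $S$. By induction and invariance of the Haar measure, it is a uniformly random isometry between the orthogonal complements of $S$ and $O^TS$.

When a vector $v\notin S$ is submitted, let $w$ be the unit vector along its component orthogonal to $S$. Then $O^Tw$ is uniform on the unit sphere of a subspace of dimension at least $d-J$, so $\E\|(O^Tw)[A_T]\|^2\le n/(d-J)$. By Markov's inequality, with probability at least $1-p$ the sum of $\|(O^Tw)[A_T]\|^2$ over all such $w$ is at most $\delta^2/2$.

The vectors $w$ are orthonormal, and together with the opened columns they span $S$. On the above event, every submitted $v$ therefore has $O^Tv=u+u'$, where $u'$ is supported on $A$ and $\|u[A_T]\|^2\le\delta^2\|u\|^2/2$. Since $\delta\le1$, we have $\|u^\perp\|^2\ge\|u\|^2/2$, and the claim follows.
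\end{proof}

\begin{definition}
A strongly convex function $G$ with $G(x,y)=G(y,x)$ is a {\it chain} if, for every $t<T$ and every $y$ at level $t$, the minimizer of $G(\cdot,y)$ lies in the span of $y$ and $\{e_j:j\in A_{t+1}\}$.
\end{definition}

\begin{lemma}\label{lem:reduce}{\rm\bf(One Level per Query)}
Let $G$ be a chain, and let $d$ be large enough in terms of $K,N,Q,n,\delta$. For every $(N,Q)$-method there are matrices $O_i$ such that, on the function \eqref{eq:sum}, the following holds with probability at least $9/10$. There are integers $t_i\ge0$ with $\sum_it_i\le N$ such that $O_i^T\xo_{2i-1}$ and $O_i^T\xo_{2i}$ are at level $t_i$ for every $i$.
\end{lemma}
\begin{proof}
Draw the $O_i$ at random. We simulate the oracle by playing the game of Lemma \ref{lem:hide} against each $O_i$. Let $t_i$ count the block queries made so far on the $i$th pair of blocks. For every query point and for the output, the simulator submits both blocks of each pair. It stops if a revealed vector is not at level $t_i$. The revealed vectors determine the answer to a scalar query.

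Consider a block query on pair $i$, with $t_i<T$ and the other block of the pair equal to $y$. The simulator opens $A_{t_i+1}$. It computes the minimizer of $G(\cdot,O_i^Ty)$, writes it as $cO_i^Ty+\sum_{j\in A_{t_i+1}}c_je_j$, and returns $cy+\sum_jc_jO_ie_j$. This is the true answer. Once $t_i=T$, the game against $O_i$ ends and the simulator is given $O_i$.

Each game has at most $n+2(N+Q+1)$ moves. Apply Lemma \ref{lem:hide} with $p=1/(10m)$ to each $O_i$, conditionally on the other matrices and the random bits of the method. With probability at least $9/10$ the simulator never stops. Averaging gives a fixed choice of the $O_i$.
\end{proof}

\section{Lower Bound Analysis for BCM}

The analysis has three steps: S1) construct a nonsmooth function whose block minimizer is a shift; S2) show that its Moreau envelope is a chain; S3) bound the optimality gap at each level.

Fix $\kappa\ge33$ and an integer $T$. Let $n=T$, $A_t=\{1,\dots,t\}$, and
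\[
\lambda=\kappa-1,\quad\theta=\frac8\lambda,\quad\rho=1-2\theta\ge\frac12,\quad w_s=\rho^s,\quad W=\sum_{s=1}^Tw_s,\quad\delta=\frac{\theta}{2}\sqrt{\frac{w_T}{W}} .
\]
The {\it profiles} of $x$ and $y$ are $\alpha_s=x[s]/\sqrt{w_s}$ and $\beta_s=y[s]/\sqrt{w_s}$, for $s=1,\dots,T$. By convention $\alpha_s=\beta_s=1$ for $s\le0$. Let
\[
\cC=\{\beta\in\R^T:1\ge\beta_1\ge\dots\ge\beta_T\ge0\},\qquad\xi(u)=\frac{(u-\theta)_+}{1-\theta},\qquad(S\beta)_s=\xi(\beta_{s-1}).
\]
The thresholded shift $S$ maps $\cC$ into $\cC$. Let $\Omega$ be the set of $x\in\R^d$ with $\|x\|^2\le W$ and profile in $\cC$. Define
\begin{align}
U(\alpha,\beta)&=\sum_{s=1}^Tw_s\Big[\big(\xi(\beta_{s-1})-\alpha_s\big)_+-4\beta_s\Big],\\
\Phi(x,y)&=\tfrac12\|x\|^2+\tfrac12\|y\|^2+\max\{U(\alpha,\beta),\,U(\beta,\alpha)\}\quad\mbox{on }\Omega\times\Omega,
\end{align}
with $\Phi=+\infty$ elsewhere. Put $G=\Phi_\lambda$. Since $\xi$ is convex, $\Phi$ is $1$-strongly convex. Hence $G$ has $M=\lambda$, $\mu=\lambda/(1+\lambda)$ and condition number $\kappa$.

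The term $U(\alpha,\beta)$ pulls $x$ one position ahead of $y$, and it rewards every coordinate of $y$. A gradient method exploits this reward. An exact minimization over $y$ moves $y$ ahead of $x$ and activates the other term of the maximum, so the reward leaves no trace in the minimizer.

\begin{lemma}\label{lem:shift}{\rm\bf(Block Minimizer)}
Let $y\in\Omega$ have profile $\beta$. The minimizer of $\Phi(\cdot,y)$ is the vector $X(y)$ with profile $S\beta$ and $X(y)^\perp=0$. The minimum equals $\frac12\|y\|^2+E(\beta)$, where
\[
E(\beta)=\sum_{s=1}^Tw_s\big[\tfrac12\xi(\beta_{s-1})^2-4\beta_s\big].
\]
\end{lemma}
\begin{proof}
For $c\in[0,1]$, the function $\frac12u^2+(c-u)_+$ is minimized at $u=c$. So $X(y)$, which lies in $\Omega$, minimizes $\frac12\|x\|^2+U(\alpha,\beta)$, with value $E(\beta)$. It remains to show that $U(\beta,\alpha)\le U(\alpha,\beta)$ when $\alpha=S\beta$.

Let $D=\sum_sw_s(\beta_{s-1}-\beta_s)\ge0$. On $[0,1]$ we have $0\le u-\xi(u)\le\frac\theta{1-\theta}(1-u)$. Also
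\[
\sum_{s=1}^Tw_s(1-\beta_{s-1})=\sum_{r=1}^{T}(\beta_{r-1}-\beta_r)\sum_{s=r+1}^Tw_s\le\frac{\rho}{1-\rho}D=\frac{1-2\theta}{2\theta}D .
\]
It follows that
\[
\sum_sw_s(\alpha_s-\beta_s)\ge D-\frac{1-2\theta}{2(1-\theta)}D\ge\frac D2 .
\]
Next, $\xi(\alpha_{s-1})\le\beta_{s-2}$ and the weights decrease, so
\[
\sum_sw_s\big(\xi(\alpha_{s-1})-\beta_s\big)_+\le\sum_sw_s(\beta_{s-2}-\beta_s)\le2D .
\]
Therefore $U(\beta,\alpha)-U(\alpha,\beta)\le2D-4\cdot D/2=0$.
\end{proof}

\begin{lemma}\label{lem:chain}{\rm\bf(Chain Property)}
The function $G$ is a chain.
\end{lemma}
\begin{proof}
Let $y$ be at level $t<T$. By the definition of the envelope and Lemma \ref{lem:shift}, the minimizer of $G(\cdot,y)$ is $X(y')$, where $y'$, with profile $\beta'$, minimizes
\[
\tfrac12\|y'\|^2+E(\beta')+\tfrac\lambda2\|y'-y\|^2\quad\mbox{over }\Omega .
\]
This problem is convex, and the origin satisfies the ball constraint strictly. So that constraint has a multiplier $\nu\ge0$. With $\lambda'=1+\lambda+\nu$ and $\bar y=\lambda y/\lambda'$, the point $y'$ minimizes
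\begin{equation}\label{eq:prox}
E(\beta')+\tfrac{\lambda'}2\|y'-\bar y\|^2\quad\mbox{subject only to }\beta'\in\cC .
\end{equation}
In particular $\bar y^\perp=(y')^\perp$, so $\|\bar y^\perp\|\le\sqrt W$. Since $\bar y$ is at level $t$, its profile satisfies $|\bar\beta_s|\le\delta\sqrt{W/w_T}=\theta/2$ for $s>t$.

Suppose that $I=\{s>t:\beta'_s>\theta\}$ is nonempty. Lower $\beta'_s$ by a small $\zeta>0$ for all $s\in I$. The profile stays in $\cC$. Since $\xi^2$ is nondecreasing, the objective \eqref{eq:prox} changes by at most
\[
\zeta\sum_{s\in I}w_s\big(4-\lambda'\theta/2\big)+O(\zeta^2).
\]
This is negative because $\lambda'\theta>8$, a contradiction. Hence $\beta'_s\le\theta$ for all $s>t$, and $X(y')$ is supported on $A_{t+1}$.
\end{proof}

\begin{lemma}\label{lem:gap}{\rm\bf(Remaining Gap)}
Let $G^*=\min G$. If $x$ and $y$ are at level $t$, then
\[
G(x,y)-G^*\ge\tfrac\mu8(\rho^t-\rho^T)\,\big(G(0,0)-G^*\big).
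\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:shift} and symmetry, the minimizer $(x^*,y^*)$ satisfies $\alpha=S\beta$ and $\beta=S\alpha$. Both profiles are therefore identically $1$, and $(x^*)^\perp=(y^*)^\perp=0$. Thus $G^*=-3W$. Since $G(0,0)\le\Phi(0,0)=w_1\le W$, the initial gap is at most $4W$.

We may assume $t<T$. Let $a^2=\sum_{s>t}w_s\ge W(\rho^t-\rho^T)$ and $b=\|x^\perp\|$. By \eqref{eq:level},
\[
\|x-x^*\|^2\ge b^2+(a-\delta b)_+^2\ge a^2/2 .
\]
The same holds for $y$. Strong convexity gives $G(x,y)-G^*\ge\mu a^2/2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $K\ge2$, let $N$ and $Q$ be arbitrary, and let $d$ be sufficiently large. For every $(N,Q)$-method the following hold.
\begin{enumerate}
\item For every $\kappa\ge33$ there is a function $g$ satisfying Assumptions A and B, with condition number $\kappa$, such that with probability at least $9/10$,
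\begin{equation}\label{eq:main}
\Delta(\xo)\ge\frac1{17}\exp\Big(-\frac{70N}{K\kappa}\Big)\Delta(0).
\end{equation}
\item If $N\ge K$, then for all $M,R>0$ there is a function $g$ satisfying Assumption A such that with probability at least $9/10$,
\[
\Delta(\xo)\ge\frac{KMR^2}{7000\,N}.
\]
\end{enumerate}
The required dimension depends only on $K,N,Q$ and, in part 1, on $\kappa$.
\end{theorem}
\begin{proof}
Take $T=\lceil N/m+\lambda\rceil$, so that $\rho^T\le\frac12\rho^{N/m}$, and define $g$ by \eqref{eq:sum}. Lemmas \ref{lem:reduce}, \ref{lem:chain} and \ref{lem:gap}, together with the convexity of $t\mapsto\rho^t$, give
\[
\frac{\Delta(\xo)}{\Delta(0)}\ge\frac\mu8\Big(\frac1m\sum_i\rho^{t_i}-\rho^T\Big)\ge\frac\mu{16}\rho^{N/m}.
\]
Now $\mu\ge32/33$, $m\ge K/3$, and $\ln(1/\rho)\le4\theta\ln2\le23/\kappa$. This proves part 1.

For part 2, take $\kappa=70N/K$. Replace $g(x)$ by $ag(x/b)$, with $a,b>0$ chosen so that the Lipschitz constant is $M$ and $2\Delta(0)/\mu=R^2$. Such a rescaling maps $(N,Q)$-methods to $(N,Q)$-methods. Then $\Delta(0)=KMR^2/(140N)$, and $140\cdot17e<7000$.
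\end{proof}

We add three remarks.
\begin{enumerate}
\item By Proposition \ref{prop:upper}, both parts are tight up to absolute constants. With $r=N/K$ sweeps, part 2 reads $\Omega(MR^2/r)$. For $N$ of order $K\kappa\log(1/\varepsilon)$ with a fixed constant, the dimension in part 1 is polynomial in $K$, $\kappa$, $Q$ and $1/\varepsilon$.
\item The hard function is necessarily not quadratic. If $g$ has constant Hessian $H$, then $\hx_k(x)-x_k=-H_{kk}^{-1}\nabla_kg(x)$. The accelerated method of \cite{Nes12}, run in the block norms $H_{kk}$, then needs only $O(K\sqrt\kappa\log(1/\varepsilon))$ block queries. Thus the $\sqrt\kappa$ behavior of extrapolated BCM on quadratic models does not extend to smooth strongly convex functions.
\item The theorem includes $K=2$. So the gradient step in the accelerated two-block method of \cite{HWRL} cannot be replaced by an exact minimization.
\end{enumerate}

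As observed in \cite[Section 5.1]{HWRL}, two-block BCM is a single-block majorization-minimization method. This gives a lower bound for that method too.

\begin{corollary}\label{cor:mm}
Let $\kappa\ge33$. Consider any randomized method that uses $N$ evaluations of the map $y\mapsto\arg\min_vu(v;y)$ and $Q$ values of an objective $F$. In sufficiently high dimension there are a $\mu$-strongly convex $F$ and a surrogate $u$ with the following properties. We have $u(\cdot;y)\ge F$ and $u(y;y)=F(y)$. Each $u(\cdot;y)$ is strongly convex with a $\kappa\mu$-Lipschitz gradient. With probability at least $9/10$, the output satisfies
\[
F(y^{\rm out})-\min F\ge\tfrac1{17}e^{-35(2N+1)/\kappa}\,(F(0)-\min F).
\]
\end{corollary}
\begin{proof}
For $K=2$ and $g$ as in Theorem \ref{thm:main}, let $F(y)=\min_xg(x,y)$ and $u(v;y)=g(\hx_1(y),v)$, where $\hx_1(y)$ attains the minimum. An evaluation of the map costs two block queries, and a value of $F$ is a scalar query. One more block query produces a point at which $g$ equals $F(y^{\rm out})$. Finally $F(0)\le g(0)$.
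\end{proof}

\section{Lower Bound with Well-Conditioned Blocks}

In Section 3 the block subproblems are as ill conditioned as the whole problem. The basic BSUM rate \cite[Theorem 3.1]{HWRL} depends on a per-block strong convexity modulus, and one might hope that a large modulus restores acceleration. We show that a modulus within a polylogarithmic factor of $M$ does not.

We need steps $a_s$ and rewards $b_r$ with $\langle b_r,a_s\rangle=1$ for $s>r$ and $0$ otherwise. Section 3 essentially used coordinate vectors and tail sums, which are nearly orthogonal. We now use the dyadic decomposition familiar from the Rademacher--Menshov inequality.

Let $T=2^{L-1}$. Index the $n=2T-1$ special coordinates by the dyadic intervals $I\subseteq\{1,\dots,T\}$, and let $A_t$ be the set of intervals that meet $\{1,\dots,t\}$. Put $a_s=\sum_{I\ni s}e_I$. For $0\le r\le T$, let $b_r$ be the sum of $e_I$ over the maximal dyadic intervals in $\{r+1,\dots,T\}$. There is at most one of each length. So $\|a_s\|^2=L$, $\|b_r\|^2=\|b_r\|_1\le L$, $b_T=0$, and the inner products are as required. Set
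\[
\mu=\frac1{40T},\quad\rho=1-\mu,\quad\theta=\frac1{40L},\quad\sigma=\frac1{80T\sqrt L},\quad\delta=\frac\sigma{2\sqrt L},\quad\lambda=10800L^3 .
\]
For $\beta\in\cC$, with $\beta_0=1$, define
\begin{gather*}
\tau_r(\beta)=\sum_{s>r}\beta_s,\qquad D(\beta)=\sum_{s=1}^T(\beta_{s-1}-\beta_s)a_s,\qquad\phi_r(y)=\langle b_r,y\rangle-(T-r)\sigma\|y\|,\\
V(\beta,y)=\max_{0\le r\le T}\big(\tau_r(\beta)-\phi_r(y)\big),\qquad\pi(\beta,h)=\Big(\sum_I\big(D(\beta)[I]-\theta-h[I]\big)_+^2\Big)^{1/2}.
\end{gather*}
Both $V$ and $\pi$ are jointly convex and nonnegative. Also $D(\beta)\ge0$ and $\|D(\beta)\|\le\sqrt L$. Let
\begin{equation}\label{eq:U}
U(x,y)=\min_{\beta\in\cC}\Big\{\sqrt L\,\pi(\beta,x-\rho y)-20L\,\tau_0(\beta)+40L\,V(\beta,y)+2\sqrt L\,\|y\|\Big\}.
\end{equation}
Here $\beta$ measures the progress of $y$, and $\pi$ pulls $x$ one step further. For each $\beta$ the expression in braces is Lipschitz in $(x,y)$ with constant $\Gamma=45L^{3/2}$. So $\Psi(x,y)=\max\{U(x,y),U(y,x)\}$ is convex and $\Gamma$-Lipschitz. Finally, put
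\[
G(x,y)=\tfrac12\|x\|^2+\tfrac12\|y\|^2-\rho\langle x,y\rangle+\Psi_\lambda(x,y).
\]
This function is $\mu$-strongly convex, is $1$-strongly convex in each block, and has a $(\lambda+2)$-Lipschitz gradient.

If $y$ is at level $t<T$, then $|\langle b_r,y\rangle|\le\sigma\|y\|/2$ for $r\ge t$. Consequently
\begin{equation}\label{eq:phi}
\phi_t(y)\le\phi_r(y)\quad(t<r\le T),\qquad\mbox{and in particular}\quad\phi_t(y)\le0 .
\end{equation}

\begin{lemma}\label{lem:chain2}{\rm\bf(Chain Property)}
The function $G$ is a chain.
\end{lemma}
\begin{proof}
Let $y$ be at level $t<T$. We first minimize $G(\cdot,y)$ with $\Psi$ replaced by its minorant $U$. That is, let $(x,x',y',\beta)$ minimize
\[
\tfrac12\|x-\rho y\|^2+\tfrac\lambda2\|x-x'\|^2+\tfrac\lambda2\|y-y'\|^2+\sqrt L\,\pi(\beta,x'-\rho y')-20L\tau_0(\beta)+40LV(\beta,y')+2\sqrt L\|y'\| .
\]
Write $v=y'-y$. Optimality in $y'$ gives $\|v\|\le\Gamma/\lambda=\theta/(6\sqrt L)$.

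{\it Step 1: $\tau_t(\beta)\le\theta/2$.} The function $\phi_t-\phi_r$ is $3\sqrt L$-Lipschitz, so \eqref{eq:phi} gives $\phi_t(y')\le\phi_r(y')+\theta/2$ for $r>t$. Suppose $\tau_t(\beta)>\theta/2$, and let $s>t$ be the last index with $\beta_s>0$. For $r\ge s$,
\[
\tau_r(\beta)-\phi_r(y')=-\phi_r(y')\le\theta/2-\phi_t(y')<\tau_t(\beta)-\phi_t(y')\le V(\beta,y').
\]
Hence lowering $\beta_s$ by a small $\zeta$ lowers both $V$ and $\tau_0$ by $\zeta$. It changes $D(\beta)$ by $\zeta(a_s-a_{s+1})$, where $a_{T+1}=0$, and this vector has norm at most $\zeta\sqrt{2L}$. The objective changes by at most $\zeta L(\sqrt2+20-40)<0$, a contradiction.

{\it Step 2: the form of $x$.} Define $\tilde u[I]=D(\beta)[I]-\theta+\rho v[I]$. Let $u\in\R^d$ have $u[I]=\tilde u[I]_+$ and $u^\perp=0$. Then $0\le u\le D(\beta)$, so $\|u\|\le\sqrt L$. Put $w=x'-\rho y$ and $c=\lambda/(1+\lambda)$. Optimality in $x$ gives $x=\rho y+cw$, and then $w$ minimizes
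\[
\tfrac c2\|w\|^2+\sqrt L\,\|(\tilde u-w[A_T])_+\| .
\]
The minimizer is $w=u$, because
\[
\tfrac c2\|u\|^2-\tfrac c2\|w\|^2\le c\langle u,u-w\rangle\le\sqrt L\,\|(\tilde u-w[A_T])_+\| .
\]
If $I\notin A_{t+1}$, then $D(\beta)[I]\le\beta_{t+1}\le\theta/2$ by Step 1, and $|v[I]|\le\theta/2$. So $u[I]=0$. Thus $x=\rho y+cu$ has the form required of a chain.

{\it Step 3: $U(y',x')\le U(x',y')$.} Let $h=x'-\rho y'=u-\rho v$. Then $\|h\|\le2\sqrt L$ and $h[I]\ge D(\beta)[I]-\theta$ for all $I$. In particular $\pi(\beta,h)=0$. Define $\alpha\in\cC$ by $\alpha_s=\beta_{s-1}$. For every $r$,
\[
\tau_r(\alpha)-\tau_r(\beta)=\beta_r-\beta_T=\langle b_r,D(\beta)\rangle .
\]
Moreover, $\theta L=1/40$ and $T\sigma\|h\|\le1/40$, so
\[
\phi_r(x')\ge\rho\phi_r(y')+\langle b_r,D(\beta)\rangle-\tfrac1{20}.
\]
Using $\mu\tau_r(\beta)\le1/40$ and $V\ge0$, we obtain $V(\alpha,x')\le V(\beta,y')+\frac3{40}$. Since $y'-\rho x'=(1-\rho^2)y'-\rho h$, we also have
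\[
\pi(\alpha,y'-\rho x')\le3\sqrt L+2\mu\|y'\|,\qquad\|x'\|\le(1-\mu)\|y'\|+2\sqrt L .
\]
The vector $\beta$ attains the minimum in $U(x',y')$. Using $\alpha$ in $U(y',x')$, we get
\[
U(y',x')-U(x',y')\le\big(3L+2\mu\sqrt L\|y'\|\big)-20L(1-\beta_T)+3L+\big(4L-2\mu\sqrt L\|y'\|\big).
\]
The right side equals $10L-20L(1-\beta_T)$. It is negative because $\beta_T\le\theta/2$.

Thus $\Psi\ge U$ everywhere, with equality at $(x',y')$. So $x$ also minimizes $G(\cdot,y)$.
\end{proof}

\begin{lemma}\label{lem:gap2}{\rm\bf(Remaining Gap)}
We have $G(0,0)\le L$ and $-20LT\le\min G\le-16LT$. If $y$ is at level $t$, then $G(x,y)\ge-20Lt-1$.
\end{lemma}
\begin{proof}
Taking $\beta=0$ in \eqref{eq:U} gives $G(0,0)\le L$. The quadratic part of $G$ is nonnegative and $\tau_0\le T$, so $G\ge-20LT$.

Let $P=\sum_sa_s$, so that $\|P\|^2=\sum_I|I|^2\le2T^2$. Take $x=y=P$ and $\beta\equiv1$. Then $\pi=0$ and $V\le T\sigma\|P\|$. Hence
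\[
G(P,P)\le\mu\|P\|^2-20LT+(40LT\sigma+2\sqrt L)\|P\|\le-16LT .
\]

Finally, let $y$ be at level $t<T$. We have $\tau_0\le t+\tau_t$, and $V\ge\tau_t$ by \eqref{eq:phi}. So $U(x,y)\ge-20Lt$. Smoothing loses at most $\Gamma^2/(2\lambda)<1$.
\end{proof}

\begin{theorem}\label{thm:bsc}
Let $K\ge2$, $T=2^{L-1}$ with $L\ge1$ an integer, and $N\le KT/6$. Let $Q$ be arbitrary and $d$ sufficiently large. For every $(N,Q)$-method there is a function $g$ with the following properties. It satisfies Assumptions A and B with $\mu=1/(40T)$ and $M=11000L^3$. Every block subproblem is $1$-strongly convex. With probability at least $9/10$,
\[
\Delta(\xo)\ge\Delta(0)/5 .
\]
\end{theorem}
\begin{proof}
Define $g$ by \eqref{eq:sum} and note that $N\le mT/2$. By Lemmas \ref{lem:reduce}, \ref{lem:chain2} and \ref{lem:gap2},
\[
\Delta(\xo)\ge m(16LT-1)-20LN\ge5mLT,\qquad\Delta(0)\le21mLT .
\]
The claim follows since $5/21>1/5$.
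\end{proof}

Given a large $\kappa$, take the largest $T$ with $440000\,TL^3\le\kappa$. Then $\Omega(K\kappa/\log^3\kappa)$ block minimizations are needed to reduce the gap by more than a factor of five, although every subproblem has condition number $O(\log^3\kappa)$.

Given instead $r=N/K\ge1$, take the least $T\ge6r$ and rescale as in Theorem \ref{thm:main}. This gives $\Delta(\xo)=\Omega\big(MR^2/(r\log^3(2r))\big)$, with subproblems of condition number $O(\log^3(2r))$.

\section{Lower Bound with Gradient and Proximal Steps}

We now strengthen the oracle. A {\it composite block query} consists of $k$, $x$ and any closed proper convex function $\psi$ on $\R^d$ that is bounded below. The answer is the least-norm minimizer $v$ of $g(\cdot,x_{-k})+\psi$, together with $\nabla_kg(v,x_{-k})$. The choice $\psi=0$ gives a BCM step. The indicator of a point gives a block gradient. A positive definite quadratic gives a proximal step in any metric.

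With this oracle, the method of Fercoq and Richt\'arik \cite{FR}, updating one block per step, achieves $\E\Delta=O(K^2MR^2/N^2)$. If a good block metric $B$ were known, the same method would achieve $O(K^2R_B^2/N^2)$. BCM adapts to $B$ without knowing it, so it is natural to ask for an accelerated method that does the same. We show that none exists.

Fix $\kappa_B\ge240$ and an integer $T$. Let $n=2T$, $A_t=\{1,\dots,2t\}$, and
\[
\theta=\frac{120}{\kappa_B},\quad\rho=1-\theta,\quad\eta=\frac\theta4,\quad\sigma=\frac1{2n},\quad\delta=\eta\sigma\rho^n .
\]
For $z=(x,y)$, let $\Pi z=(x[1],y[2],x[3],\dots,y[n])\in\R^n$ and
\[
\omega(z)=\sqrt{1+\sigma^2\|z\|^2},\qquad\ell_j(z)=\rho^j\omega(z)-(\Pi z)[j],\qquad\bar\ell(z)=\max_j\ell_j(z)_+ .
\]
On $\R^n$ define the norm
\[
|p|^2=\|p\|^2+\Big(\sum_{j\ \rm odd}p_j\Big)^2+\Big(\sum_{j\ \rm even}p_j\Big)^2 .
\]
Its dual norm satisfies $|v|_*\le\|v\|$ and $|{\bf1}|_*^2\le2$. Put
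\begin{equation}\label{eq:G3}
G(z)=\max_{p\ge0}\ \langle p,\ell(z)\rangle-\tfrac12\langle{\bf1},p\rangle^2-\tfrac\eta2|p|^2 .
\end{equation}
Let $G_t\le G$ be defined in the same way, with $p_j=0$ for $j>2t$. These functions are convex and differentiable. Since $\eta\le1/8$,
\begin{equation}\label{eq:sandwich}
\tfrac25\bar\ell(z)^2\le G(z)\le\tfrac12\bar\ell(z)^2 .
\end{equation}
The optimality conditions for the maximizer $p$ in \eqref{eq:G3} give
\begin{equation}\label{eq:kkt}
\bar\ell(z)\le(1+2\eta)\langle{\bf1},p\rangle,\qquad\mbox{and}\qquad\ell_j(z)\ge\langle{\bf1},p\rangle\ \mbox{ whenever }p_j>0 .
\end{equation}

\begin{lemma}\label{lem:metric}{\rm\bf(Hidden Metric)}
Define $B$ by $\|h\|_B^2=\frac2\eta\big(|\Pi h|_*^2+\|h\|^2/n\big)$. Then $B$ is an admissible block metric for $G$, and $G$ has growth constant $\kappa_B$ in $B$. Moreover, $\min G=0$, $\nabla G$ is $(4/\eta)$-Lipschitz, and $\dist(z,\arg\min G)^2\le10nG(z)$.
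\end{lemma}
\begin{proof}
The norm $|\cdot|$ does not couple odd and even indices, so $B$ is block diagonal. Let $p$ be the maximizer at $z$. The maximand is $\eta$-strongly concave in $|\cdot|$, so
\[
G(z+h)\le G(z)+\langle p,\ell(z+h)-\ell(z)\rangle+\tfrac1{2\eta}|\ell(z+h)-\ell(z)|_*^2 .
\]
The function $\omega$ is $\sigma$-Lipschitz, and $\omega(z+h)\le\omega(z)+\langle\nabla\omega(z),h\rangle+\sigma^2\|h\|^2/(2\omega(z))$. By \eqref{eq:kkt}, $\langle{\bf1},p\rangle\le\bar\ell(z)\le2\omega(z)/\sigma$. Therefore
\[
G(z+h)-G(z)-\langle\nabla G(z),h\rangle\le\sigma\|h\|^2+\tfrac1\eta\big(|\Pi h|_*^2+n\sigma^2\|h\|^2\big)\le\tfrac12\|h\|_B^2 .
\]
So $B$ is admissible. Since $B\preceq(4/\eta)I$, the Lipschitz bound follows.

Given $z$, let $h$ be the least-norm vector with $\Pi h=2\bar\ell(z){\bf1}$. Then $\|h\|=2\sqrt n\,\bar\ell(z)$, and $\ell_j(z+h)\le\bar\ell(z)(1+2\sigma\sqrt n-2)\le0$. So $G(z+h)=0$. By \eqref{eq:sandwich}, $\|h\|^2\le10nG(z)$ and
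\[
\|h\|_B^2\le24\bar\ell(z)^2/\eta\le60G(z)/\eta=2\kappa_BG(z).
\]
This proves the remaining claims.
\end{proof}

\begin{lemma}\label{lem:local}{\rm\bf(Locality)}
Let $t<T$. Suppose that one block of $z$ is at level $t$ and the other is at level $t+1$. Then $G=G_{t+1}$ in a neighborhood of $z$.
\end{lemma}
\begin{proof}
Let $i\in\{2t+1,2t+2\}$ be the index that $\Pi$ reads from the block at level $t$. For $j=i$ and for all $j>2t+2$, we have $|(\Pi z)[j]|\le\delta\|z\|\le\eta\rho^n\omega(z)$. Hence $\ell_i(z)\ge(1-\eta)\rho^i\omega(z)$. For $j>2t+2$ it follows that
\[
\ell_j(z)\le(1-3\eta)\rho^i\omega(z)<(1-2\eta)\ell_i(z)\le\frac{\bar\ell(z)}{1+2\eta}.
\]
This strict inequality persists near $z$, and by \eqref{eq:kkt} it forces $p_j=0$.
\end{proof}

\begin{theorem}\label{thm:grad}
Let $K\ge2$ and let $d$ be sufficiently large. For every randomized method that uses $N$ composite block queries and $Q$ function values, the following hold.
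\begin{enumerate}
\item For every $\kappa_B\ge240$ there is a function $g$ satisfying Assumption A, with growth constant $\kappa_B$ in an admissible block metric, such that with probability at least $9/10$,
\[
\Delta(\xo)\ge\frac12\exp\Big(-\frac{2000N}{K\kappa_B}\Big)\Delta(0).
\]
\item If $N\ge K$, then for all $M,R,\bar R>0$ there is a function $g$ satisfying Assumption A, with $R_B\le\bar R$ for an admissible $B$, such that with probability at least $9/10$,
\[
\Delta(\xo)\ge\frac1{2e}\min\Big\{\frac{K\bar R^2}{4000\,N},\ \frac{K^2MR^2}{70000\,N^2}\Big\}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Take $T=\lceil N/m+1/(2\theta)\rceil$ and define $g$ by \eqref{eq:sum}. The bounds of Lemma \ref{lem:metric} pass to $g$. Each $G_t$ with $t\ge1$ is coercive in either block, because it dominates $\frac25(\ell_1)_+^2$ and $\frac25(\ell_2)_+^2$. So all the subproblems below have solutions.

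We run the simulation of Lemma \ref{lem:reduce}, changing only the answer to a block query. Suppose the query concerns the first block of pair $i$, with $t=t_i<T$ and second block $y$. The other case is the same. The simulator submits $y$ and opens $A_{t+1}$. The function $G_{t+1}(O_i^T\cdot,O_i^Ty)$ depends only on norms and opened columns, so it is now known. The simulator computes the least-norm minimizer $v$ of this function plus $\psi$, and submits $v$.

By Lemma \ref{lem:hide}, with probability at least $9/10$, in all such queries $O_i^Ty$ is at level $t$ and $O_i^Tv$ is at level $t+1$. By Lemma \ref{lem:local}, $G$ and $G_{t+1}$ then agree near $(O_i^Tv,O_i^Ty)$. Since $G\ge G_{t+1}$ everywhere, $v$ solves the true subproblem, and every true solution also solves the truncated one. So $v$ is the true least-norm solution, and the gradients agree. The conclusion of Lemma \ref{lem:reduce} therefore holds.

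If both blocks of $z$ are at level $t<T$, then $\bar\ell(z)\ge\ell_{2t+1}(z)\ge\frac78\rho^{2t+1}$. Also $G(0)\le\rho^2/2$. By \eqref{eq:sandwich}, $G(z)\ge0.6\,(\rho^{4t}-\rho^{4T})G(0)$, and this is trivially true for $t\ge T$. Averaging over the pairs gives
\[
\frac{\Delta(\xo)}{\Delta(0)}\ge0.6\,(1-e^{-2})\rho^{4N/m}\ge\tfrac12\rho^{4N/m}.
\]
Part 1 follows from $\ln(1/\rho)\le2\theta\ln2$ and $m\ge K/3$.

For part 2, take $\kappa_B=2000N/K$, so that $n\le25N/K$. By Lemma \ref{lem:metric}, the constants of $g$ satisfy
\[
R_B^2\le4000\,\frac NK\,\Delta(0),\qquad MR^2\le\frac{40n}\eta\Delta(0)\le70000\,\frac{N^2}{K^2}\,\Delta(0).
\]
Multiply $g$ by a constant so that $\Delta(0)$ equals the minimum in the statement. Then rescale the variable to obtain the prescribed $M$. This last step changes neither $R_B$ nor the product $MR^2$.
\end{proof}

Part 1 is matched by Proposition \ref{prop:upper}. Part 2 is matched by the better of randomized BCM and the method of \cite{FR}. A full gradient costs $K$ composite queries, so the theorem applies to the hybrid methods of \cite{HWRL,DO,GDTG}, with any line searches carried out by function values. In the worst case, such hybrids cannot improve on running the two basic methods side by side.

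\section{Concluding Remarks}

We have shown that the classical rates of BCM are the optimal rates for exact block minimization, for any number of blocks. Acceleration requires additional information, such as gradients, and it is then tied to the norm that the method uses.

Two questions remain open. The block condition number in Theorem \ref{thm:bsc} grows like $\log^3\kappa$, and we do not determine the optimal exponent of $\kappa$ when it is a fixed constant. Also, the linear-rate bound in Theorem \ref{thm:grad} is proved under quadratic growth. We do not know whether it remains true when $g$ is strongly convex in the unknown metric.

\end{document}
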